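\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bd}{\bm d}
\newcommand{\Xc}{X_{\circ}}
\newcommand{\RS}{R^{\mathrm{STC}}_{N,K}}
\newcommand{\Ropt}{R^{\star}_{N,K}}
\newcommand{\Rlin}{R^{\mathrm{lin}}_{N,K}}

\title{Exact Memory--Rate Tradeoffs for Coded Caching with Secure Delivery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the memory--rate tradeoff of coded caching with secure
delivery for two and three users with any number $N\ge2$ of files, and
for four users with $N\ge5$ files. The broadcast must be independent of
the library, and placement and delivery are otherwise unrestricted. In
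these cases the scheme of Sengupta, Tandon, and Clancy is optimal at
every cache size. For any number $K$ of users, we prove that its first
segment is optimal when $N=2$ or $N\ge1+K(K+1)/6$, and that it is optimal
for cache sizes $M\ge(2N+1)/3$ when $N\ge K$. These converses use the
broadcast for a constant demand, which accounts for one file of every
cache and reveals nothing about the library. For linear codes, we also
determine the many-user limit. For every $N\ge2$ and $1<M\le N$, the
optimal linear rate tends to $(N-M)/(M-1)$ as $K$ grows.
\end{abstract}

\section{Introduction}\label{sec:intro}

Coded caching with secure delivery concerns a server whose broadcast can
be overheard. The server fills the caches of $K$ users from a library of
$N$ files, learns their requests, and sends one signal to all of them.
Every user must obtain its file, and an eavesdropper who sees the signal
must learn nothing about the library. Sengupta, Tandon, and Clancy
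\cite{stc} introduced this problem and gave a scheme that divides each
cache between uncoded file fragments and shared keys. We call it the STC
scheme. Coding files and keys together might improve on it, and the
known bounds leave this possibility open even for two users and two
files. We rule it out for two and three users with every library size,
and for four users with at least five files. We also show that no linear
code improves on it in the limit of many users.

\subsection{Related Work}

The underlying shared-link model is due to Maddah-Ali and Niesen
\cite{man}. Without a security constraint, its tradeoff is known under
uncoded placement \cite{yma-uncoded}. Coded placement does strictly
better for small libraries \cite{chen,gv}, and exact results for
arbitrary codes are scarce. Tian \cite{tian} characterized two users and
obtained further cases from symmetry and computed entropy bounds. For
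three users and three files, the tradeoff between cache sizes $1/2$ and
$1$ is known only for linear codes; see \cite{tuninetti} for a recent
account. Yu et al.\ \cite{yma} gave two families of converse bounds.
One is tight on the first segment of the Maddah-Ali--Niesen curve when
$N\ge K(K+1)/2$. The other is tight on the later segments when the
library is large. Together they settle $K\le5$ as $N\to\infty$.

For secure delivery, Sengupta et al.\ \cite{stc} proved a cut-set bound
that is within a factor of $17$ of their scheme outside a small-memory
range. Yan and Tuninetti \cite{yt} reduced the factor to $8$, except
when $K>N$ and the cache holds less than two files. They also showed that
superposed keys provide demand privacy and linear function retrieval at
the same memory and rate. Bahrami et al.\ \cite{bahrami} determined the
tradeoff when $N\ge K$ and files are cached in uncoded form. To our
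knowledge, the only segment of the STC curve previously known to be
optimal among all codes is the last one, which meets the single-user
cut-set bound of \cite{stc}.

File security is a different constraint. It forbids a user to learn
anything about the files it did not request \cite{ravindrakumar}. Fang
et al.\ determined the endpoints of that tradeoff \cite{fang-end} and
the whole curve for three users \cite{fang-three}. Their bounds do not
apply here, since a cache may now hold file fragments in the clear.

Our proofs use two earlier techniques. The low-memory bound follows
\cite{fang-three} in limiting the information of a cache coalition
through a repeated demand and then applying that limit to distinct
requests. Its summation is a refinement of the one behind
\cite[Theorem~2]{yma}. The high-memory bound adapts the argument for
\cite[Theorem~4]{yma}. We prove everything that we use.

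\subsection{Results}

Measure the cache size $M$ and the worst-case rate $R$ in files, and put
\[
 \mu=\frac{M-1}{N-1}.
\]
The STC curve joins the points with $\mu=t/K$ and $R=(K-t)/(t+1)$, for
$t=0,\ldots,K$. We prove that the optimal rate on $1\le M\le N$ is
\begin{align*}
 &\max\{2-3\mu,\;1-\mu\} &&\text{for } K=2,\ N\ge2,\\
 &\max\Bigl\{3-6\mu,\;\frac53-2\mu,\;1-\mu\Bigr\}
   &&\text{for } K=3,\ N\ge2,\\
 &\max\Bigl\{4-10\mu,\;\frac{7-10\mu}{3},\;\frac{9-10\mu}{6},\;1-\mu\Bigr\}
   &&\text{for } K=4,\ N\ge5.
\end{align*}
Each expression is the STC curve. For example, when $N=K=3$ and $M=5/3$,
the optimal rate is $1$, whereas the cut-set bound of \cite{stc} gives
$2/3$. The three-user result includes the small libraries for which
coded placement helps in the absence of security.

For general $K$, we identify segments of the curve that are optimal among
all codes. They cover five users completely when $N\ge7$ and
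$N\equiv1\pmod3$. For linear codes and every $N\ge2$, we show that the
optimal rate tends to $(N-M)/(M-1)$ as $K\to\infty$. This last result
allows coded placement and has more users than files, so neither
assumption of \cite{bahrami} is needed.

\subsection{Proof Ideas}

Let $\Xc$ be the broadcast when all users request file $W_1$. It is
independent of the library, and every cache $Z_k$ decodes $W_1$ from it.
Hence
\[
 H(Z_k\mid\Xc,W_1)\le M-1
\]
for all users at once. The other $N-1$ files remain independent of the
conditioning variables. Whatever a coalition of $k$ caches knows about
those files must therefore fit into $k(M-1)$ units.

This observation turns a secure code into an ordinary caching system
with $N-1$ files and memory $M-1$. Applying the bounds of \cite{yma} to
that system settles three users only for $N\ge7$. Small libraries
require more. We keep $W_1$ available as a requested file, and we charge
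the information held by a single cache and by a disjoint pair to the
budget of the triple that they form. For two files, we show directly
that the caches must be nearly independent, so that $\Xc$ must be long.

The linear converse orders the source space by how much of it the caches
hold. We find $N$ groups of users that agree approximately on this
order, and let each group request a different file. Decoding then
requires a fixed amount of cached material, and security forces that
material to be spread over a space of dimension at least $N$ plus the
length of the broadcast.

Section~\ref{sec:model} gives the model and the three theorems.
Section~\ref{sec:independence} develops the consequences of the constant
demand. Sections~\ref{sec:low} and~\ref{sec:high} prove the converses for
arbitrary codes, and Section~\ref{sec:linear} treats linear codes. The
appendix recalls the STC scheme.

\section{Model and Exact Boundary}\label{sec:model}

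Let $N,K\ge2$. We write $[n]=\{1,\ldots,n\}$, $[0]=\emptyset$, and
$\tau_n=n(n+1)/2$. A set used as a subscript denotes the corresponding
tuple of variables.

The files $W_1,\ldots,W_N$ are independent and uniform, with $F$ bits
each. The server also holds randomness $S$ that is independent of them.
The cache $Z_k$ of user $k$ is an arbitrary function of $(W_{[N]},S)$.
For each demand $\bd\in[N]^K$, the broadcast $X_{\bd}$ is another such
function. User $k$ estimates $W_{d_k}$ from $\bd$, $Z_k$, and $X_{\bd}$.

A pair $(M,R)$ is \emph{achievable} if there is a sequence of codes with
$F\to\infty$ in which, for every user and every demand,
\begin{enumerate}[label=(\roman*)]
\item the cache has at most $(M+o(1))F$ bits and the broadcast has at
most $(R+o(1))F$ bits;
\item the probability of a decoding error tends to zero;
\item $I(W_{[N]};X_{\bd})=o(F)$.
\end{enumerate}
Let $\Ropt(M)$ be the infimum of the rates achievable with memory $M$.
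Condition (iii) is weaker than the secrecy condition of \cite{stc},
while the STC scheme has no errors and no leakage. Our results thus hold
in the model of \cite{stc} and in the zero-error, perfectly secure model.

Memory $M<1$ is infeasible (Lemma~\ref{lem:residual}), and $M\ge N$
permits rate zero. For $1\le M\le N$, put
\[
 a=M-1,\qquad \mu=\frac{a}{N-1}.
\]

\subsection{Exact Boundary}

Let $\RS(M)$ be the piecewise linear function through the points
\begin{equation}
 (M,R)=\Bigl(1+\frac{t(N-1)}K,\ \frac{K-t}{t+1}\Bigr),
 \qquad t=0,\ldots,K.
 \label{eq:points}
\end{equation}
It is convex and achievable \cite[Theorem~1]{stc}. For $n\in[K]$,
\emph{segment $n$} is the part with $(n-1)/K\le\mu\le n/K$. The points
$t=n-1$ and $t=n$ both satisfy
\begin{equation}
 \tau_nR+\tau_K\mu\ \ge\ \tau_n+n(K-n)
 \label{eq:line}
\end{equation}
with equality. Segment $n$ is therefore optimal whenever every achievable
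pair satisfies \eqref{eq:line}.

\begin{theorem}[Exact Tradeoff for Few Users]\label{thm:main}
We have $\Ropt(M)=\RS(M)$ for all $1\le M\le N$ in each of these cases:
\begin{enumerate}[label=(\alph*)]
\item $K\in\{2,3\}$ and $N\ge2$;
\item $K=4$ and $N\ge5$;
\item $K=5$, $N\ge7$, and $N\equiv1\pmod3$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimal Segments for Any Number of Users]\label{thm:segments}
Every achievable pair satisfies \eqref{eq:line} in each of these cases:
\begin{enumerate}[label=(\alph*)]
\item $n=1$, and either $N=2$ or $N\ge1+K(K+1)/6$;
\item $n\le K-1$ and $N-1=\alpha(K-n)+\beta$, for integers $\alpha\ge1$
and $\beta\ge0$ with $\alpha(2n+1-K)\ge2\beta$;
\item $n=K$.
\end{enumerate}
In particular, $\Ropt(M)=\RS(M)$ for $\mu\ge(K-2)/K$ and every $N$, for
$M\ge(2N+1)/3$ when $N\ge K$, and for $M\ge(N+1)/2$ when $N\ge K^2/2$.
\end{theorem}

A code is \emph{linear} if the files and $S$ are independent uniform
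vectors over a finite field, all caches and broadcasts are linear
functions of them, and decoding and security hold exactly. The field and
the file length are arbitrary. Let $\Rlin(M)$ be the optimal rate when
only linear codes are allowed.

\begin{theorem}[Many-User Tradeoff for Linear Codes]\label{thm:linear}
For every $N\ge2$ and $1<M\le N$,
\[
 \lim_{K\to\infty}\Rlin(M)=\lim_{K\to\infty}\RS(M)=\frac{N-M}{M-1}.
\]
\end{theorem}

\begin{remark}[Demand Privacy and Linear Function Retrieval]
In the model of Yan and Tuninetti \cite{yt}, users request linear
combinations of files, and their requests must also be hidden from other
users. The broadcast is then independent of the files and demands jointly
\cite[Remark~1]{yt}. If all demand vectors have positive probability,
restricting such a code to single-file requests gives a code in our
model. Since \eqref{eq:points} remains achievable there
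\cite[Corollary~1]{yt}, Theorems~\ref{thm:main} and~\ref{thm:segments}
also give the exact tradeoff of that problem in the stated cases.
\end{remark}

\section{Independence and Residual Bounds}\label{sec:independence}

\subsection{Symmetry and Limits}

We first remove the error terms and impose the usual symmetry
\cite{tian}. A file permutation $\pi$ and a user permutation $\sigma$ act
on the variables by $W_i\mapsto W_{\pi(i)}$, $Z_k\mapsto Z_{\sigma(k)}$,
and $X_{\bd}\mapsto X_{\bd'}$, where $d'_{\sigma(k)}=\pi(d_k)$.

\begin{proposition}[Symmetric Entropy Function]\label{prop:sym}
If $(M,R)$ is achievable, there is a monotone submodular function $H$ on
the subsets of $\{W_i,Z_k,X_{\bd}\}$, with $H(\emptyset)=0$, that is
invariant under this action and satisfies
\begin{gather}
 H(Z_k)\le M,\qquad H(X_{\bd})\le R,\label{eq:size}\\
 H(W_{d_k}\mid Z_k,X_{\bd})=0,\label{eq:decode}\\
 H(W_{\mathcal I}\mid X_{\bd})=H(W_{\mathcal I})=|\mathcal I|
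 \qquad(\mathcal I\subseteq[N]).\label{eq:secure}
\end{gather}
\end{proposition}

\begin{proof}
Divide the joint entropies of each code by $F$. These finitely many
numbers are bounded, so they converge along a subsequence of codes. The
limit is monotone and submodular. It satisfies \eqref{eq:size} by (i),
\eqref{eq:decode} by (ii) and Fano's inequality, and \eqref{eq:secure} by
(iii). All these constraints are linear, and their collection is
invariant under the action. They are preserved by averaging over $\pi$
and $\sigma$.
\end{proof}

Through Section~\ref{sec:high}, $H$ denotes this function. Conditional
entropy and mutual information are defined from it in the usual way.

\subsection{The Constant Demand}

\begin{lemma}[Residual Cache Entropy]\label{lem:residual}
For every user $k$ and every demand $\bd$,
\[
 H(Z_k\mid X_{\bd},W_{d_k})\le M-1.
\]
In particular, $M\ge1$.
\end{lemma}

\begin{proof}
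By \eqref{eq:decode} and \eqref{eq:secure},
\[
 M\ge H(Z_k\mid X_{\bd})
 =H(Z_k,W_{d_k}\mid X_{\bd})
 =1+H(Z_k\mid X_{\bd},W_{d_k}).\qedhere
\]
\end{proof}

Write $\Xc=X_{(1,\ldots,1)}$. This variable is fixed by every user
permutation and by every file permutation that fixes file $1$. For
$k\in[K]$, define
\begin{align*}
 \rho(k,j)&=H(Z_{[k]}\mid\Xc,W_{[j]}),&&1\le j\le N,\\
 \delta(k,j)&=\rho(k,j)-\rho(k,j+1),&&1\le j\le N-1.
\end{align*}
Thus $\rho(k,j)$ is the entropy left in $k$ caches after $j$ files are
revealed, and $\delta(k,j)$ is what those caches know about one more
file. By \eqref{eq:secure},
\begin{equation}
 \delta(k,j)=1-H(W_{j+1}\mid Z_{[k]},\Xc,W_{[j]}).
 \label{eq:delta}
\end{equation}
Also let $r=I(W_1;Z_1)$. By symmetry, $r=I(W_i;Z_k)$ for all $i$ and $k$.

\begin{lemma}[Coalition Budgets]\label{lem:budget}
Whenever the indices are in range,
\begin{gather}
 \rho(k,1)\le ka,\qquad
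 \rho(3,j)\le\rho(1,j)+\rho(2,j),\qquad
 \frac{\rho(k+1,j)}{k+1}\le\frac{\rho(k,j)}{k},\label{eq:users}\\
 (N-j)\,\delta(k,j)\le\rho(k,j),\label{eq:files}\\
 r\le\delta(1,1)\le\mu,\qquad \rho(1,j)\le a-(j-1)r.\label{eq:single}
\end{gather}
\end{lemma}

\begin{proof}
The first bound in \eqref{eq:users} is Lemma~\ref{lem:residual} summed
over $k$ users. Submodularity and user symmetry make $\rho(k,j)$ a
concave function of $k$ that vanishes at $k=0$. This gives the other two.

Exchanging files $j+1$ and $j+2$ and then conditioning on one more file
gives
\[
 H(W_{j+1}\mid Z_{[k]},\Xc,W_{[j]})
 =H(W_{j+2}\mid Z_{[k]},\Xc,W_{[j]})
 \ge H(W_{j+2}\mid Z_{[k]},\Xc,W_{[j+1]}).
\]
So $\delta(k,j)$ is nondecreasing in $j$. The sum of
$\delta(k,j),\ldots,\delta(k,N-1)$ is at most $\rho(k,j)$, which proves
\eqref{eq:files}.

Finally, $r=1-H(W_2\mid Z_1)\le\delta(1,1)$ by \eqref{eq:delta}, and
$\delta(1,1)\le\mu$ by \eqref{eq:users} and \eqref{eq:files}. Every
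$\delta(1,j)$ is at least $r$, and the last bound follows.
\end{proof}

\begin{lemma}[Residual Broadcast Entropy]\label{lem:excess}
For every user $k$ and every demand $\bd$,
\[
 H(X_{\bd}\mid Z_k,W_{d_k})\le R-1+r.
\]
Consequently, $R\ge1-\mu$.
\end{lemma}

\begin{proof}
By \eqref{eq:decode},
$R\ge H(X_{\bd}\mid Z_k)=(1-r)+H(X_{\bd}\mid Z_k,W_{d_k})$.
The last term is nonnegative, and $r\le\mu$.
\end{proof}

The bound $R\ge1-\mu$ is \eqref{eq:line} for $n=K$. It is the single-user
bound of \cite{stc}.

\section{The Low-Memory Bound}\label{sec:low}

For $n=1$, inequality \eqref{eq:line} reads
\begin{equation}
 K-R\le\tau_K\mu.
 \label{eq:first}
\end{equation}
The left side is the saving over $K$ separately encrypted files. We bound
it in two ways, according to the size of the library.

\subsection{Distinct Requests}

\begin{lemma}[Saving Under Distinct Requests]\label{lem:saving}
If $N\ge K$, then
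\[
 K-R\le\delta(1,1)+\sum_{k=2}^{K}\delta(k,k-1).
\]
\end{lemma}

\begin{proof}
Let $X=X_{(1,2,\ldots,K)}$. User $k$ decodes $W_k$, so
\[
 H(X\mid W_{[k-1]},Z_{[k-1]})
 \ge H(W_k\mid W_{[k-1]},Z_{[k]})+H(X\mid W_{[k]},Z_{[k]}).
\]
Summing over $k$ gives
$R\ge\sum_{k=1}^KH(W_k\mid W_{[k-1]},Z_{[k]})$. The first term is
$1-r\ge1-\delta(1,1)$. For $k\ge2$, conditioning further on $\Xc$ and
using \eqref{eq:delta} shows that the $k$th term is at least
$1-\delta(k,k-1)$.
\end{proof}

The terms of this sum draw on a common budget. Information that a small
coalition holds about an early file reduces the entropy available to the
larger coalitions.

\begin{proposition}[First Segment]\label{prop:first}
If $N\ge1+K(K+1)/6$, then \eqref{eq:first} holds.
\end{proposition}

\begin{proof}
The hypothesis says that $3(N-1)\ge\tau_K$. It implies $N\ge K$, because
$(K-2)(K-3)\ge0$. Define weights $w_k$, expenditures $p_k$, and budgets
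$u_k$ by
\begin{align*}
 w_2&=3,& p_2&=\frac{\delta(1,1)+\delta(2,1)}3,& u_2&=a,\\
 w_k&=k,& p_k&=\frac{\delta(k,k-1)}k,& u_k&=\frac{\rho(k,k-1)}k
 \qquad(3\le k\le K).
\end{align*}
Lemma~\ref{lem:saving} gives $K-R\le\sum_{k=2}^Kw_kp_k$.
Equations \eqref{eq:users} and \eqref{eq:files} give
\begin{equation}
 p_k\le\frac{u_k}{N-k+1}\qquad(2\le k\le K).
 \label{eq:spend}
\end{equation}
We also have
\begin{equation}
 u_{k+1}\le u_k-p_k\qquad(2\le k<K).
 \label{eq:deplete}
\end{equation}
Indeed, \eqref{eq:users} gives
\[
 3u_3\le\rho(1,2)+\rho(2,2)=\rho(1,1)+\rho(2,1)-3p_2\le3(u_2-p_2),
\]
and, for $k\ge3$, it gives $u_{k+1}\le\rho(k,k)/k=u_k-p_k$.

Put $C_k=\sum_{i=k}^Kw_i$. Then $C_2=\tau_K$ and
$C_{k+1}=\tau_K-\tau_k$ for $k\ge2$. The quantity $w_k(N-k)+\tau_k$
equals $3(N-1)$ at $k=2$ and at $k=3$. From $k$ to $k+1$, with
$3\le k<K$, it increases by $N-k\ge0$. Hence
\begin{equation}
 w_k(N-k)\ge C_{k+1}\qquad(2\le k<K).
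 \label{eq:weights}
\end{equation}
We now prove by downward induction that
\begin{equation}
 \sum_{i=k}^Kw_ip_i\le\frac{C_ku_k}{N-k+1}.
 \label{eq:induction}
\end{equation}
For $k=K$ this is \eqref{eq:spend}. For $k<K$, the induction hypothesis
and \eqref{eq:deplete} bound the left side by
\[
 w_kp_k+\frac{C_{k+1}(u_k-p_k)}{N-k}.
\]
By \eqref{eq:weights}, this expression is nondecreasing in $p_k$.
Substituting the upper bound \eqref{eq:spend} gives
$(w_k+C_{k+1})u_k/(N-k+1)$, as required. At $k=2$,
\eqref{eq:induction} yields $K-R\le\tau_Ka/(N-1)$.
\end{proof}

\subsection{Two Files}

With two files, distinct requests are unavailable to more than two users.
We use $K$ demands in which a single user asks for the second file. Each
shows that one cache has substantial entropy outside the earlier caches.

\begin{proposition}[Near Independence of Small Caches]\label{prop:two}
For all $N,K\ge2$,
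\[
 K-R\le\tau_Ka.
\]
In particular, \eqref{eq:first} holds for $N=2$.
\end{proposition}

\begin{proof}
Fix $k$, and let $X$ be the broadcast when user $k$ requests $W_2$ and
all other users request $W_1$. Then
\begin{align*}
 H(Z_k\mid Z_{[k-1]},W_1)
 &\ge H(Z_k\mid Z_{[k-1]},W_1,X)\\
 &\ge H(W_2\mid Z_{[k-1]},W_1,X)\\
 &\ge H(W_2\mid W_1,X)-H(Z_{[k-1]}\mid W_1,X)\\
 &\ge1-(k-1)a.
\end{align*}
The second step uses \eqref{eq:decode}. The last uses \eqref{eq:secure}
and Lemma~\ref{lem:residual}. Summing over $k$ gives
$H(Z_{[K]}\mid W_1)\ge K-\tau_{K-1}a$. Therefore
\[
 R\ge I(\Xc;Z_{[K]}\mid W_1)
 =H(Z_{[K]}\mid W_1)-\rho(K,1)
 \ge K-\tau_{K-1}a-Ka.\qedhere
\]
\end{proof}

Proposition~\ref{prop:two} also shows that $\Ropt(1)=K$ for all $N$ and
$K$. At minimum memory, repeated requests do not lower the worst-case
rate.

\section{High-Memory Converse}\label{sec:high}

Fix $n\le K-1$, put $v=K-n$, and write $N-1=\alpha v+\beta$ with integers
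$\alpha\ge1$ and $\beta\ge0$. In the demands used below, $v$ users change
their requests and $n$ users keep asking for $W_1$. The corresponding
argument in \cite{yma} must reserve a file for the latter users, at a
cost in the bound. Here conditioning on $\Xc$ has already accounted for
that file, so $\beta=0$ is allowed.

\subsection{The Recovery Array}

Divide the last $\alpha v$ files into consecutive blocks
$B_1,\ldots,B_v$ of $\alpha$ files each. Define
\[
 G_b=(\Xc,W_{[1+\beta]},B_1,\ldots,B_b),\qquad 0\le b\le v.
\]
For $i\in[n]$, let $\mathcal A_i$ consist of $\alpha$ broadcasts. In the
$m$th of them, user $i+b$ requests the $m$th file of $B_b$ for each
$b\in[v]$, and all other users request $W_1$. Put
\[
 \mathcal S_i=(\mathcal A_i,\ldots,\mathcal A_n),\qquad
 \mathcal S_{n+1}=\emptyset.
\]
Two properties will be used. User $i+b$ decodes $B_b$ from
$\mathcal A_i$. User $i$ requests $W_1$ in each of the $(n-i+1)\alpha$
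broadcasts of $\mathcal S_i$.

\begin{lemma}[Array Inequality]\label{lem:array}
We have
\begin{equation}
 nv\alpha\le\sum_{i=1}^nH(Z_i,\mathcal S_i\mid G_0)
 +\sum_{b=1}^vH(Z_{n+b}\mid G_{b-1}).
 \label{eq:array}
\end{equation}
\end{lemma}

\begin{proof}
For $(i,b)\in[n]\times[v]$, put
$g(i,b)=H(B_b\mid\mathcal S_i,G_{b-1})$. We sum this array first by rows
and then by antidiagonals.

The chain rule and \eqref{eq:secure} give, for each row,
\begin{equation}
 \sum_{b=1}^vg(i,b)=H(B_1,\ldots,B_v\mid\mathcal S_i,G_0)
 \ge v\alpha-H(\mathcal S_i\mid G_0).
 \label{eq:row}
\end{equation}
On the antidiagonal $i+b=j$, user $j$ decodes $B_b$ from $\mathcal S_i$.
Hence
\[
 H(Z_j\mid\mathcal S_{i+1},G_{b-1})
 \ge H(Z_j\mid\mathcal S_i,G_{b-1})
 =g(i,b)+H(Z_j\mid\mathcal S_i,G_b).
\]
The last term is the left side of the same inequality for the cell
$(i-1,b+1)$. The inequalities along an antidiagonal therefore telescope,
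starting from its cell with the largest $i$. For $2\le j\le n$, that cell
is $(j-1,1)$, and the sum of $g$ along the antidiagonal is at most
$H(Z_j\mid\mathcal S_j,G_0)$. For $j=n+b$, the cell is $(n,b)$, and the
sum is at most $H(Z_{n+b}\mid G_{b-1})$.

Comparing with \eqref{eq:row} gives
\[
 nv\alpha\le\sum_{i=1}^nH(\mathcal S_i\mid G_0)
 +\sum_{j=2}^nH(Z_j\mid\mathcal S_j,G_0)
 +\sum_{b=1}^vH(Z_{n+b}\mid G_{b-1}).
\]
Adding $H(Z_1\mid\mathcal S_1,G_0)\ge0$ proves \eqref{eq:array}.
\end{proof}

\subsection{The Supporting Lines}

\begin{proposition}[Later Segments]\label{prop:later}
If $\alpha(2n+1-K)\ge2\beta$, then \eqref{eq:line} holds.
\end{proposition}

\begin{proof}
Equation \eqref{eq:single} and Lemma~\ref{lem:excess} give
\begin{align*}
 H(Z_i,\mathcal S_i\mid G_0)&\le a-\beta r+(n-i+1)\alpha(R-1+r),\\
 H(Z_{n+b}\mid G_{b-1})&\le a-\beta r-(b-1)\alpha r.
\end{align*}
Substitute these bounds into \eqref{eq:array}. Since
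$\tau_n-\tau_{v-1}=K(n-v+1)/2$, we obtain
\[
 \alpha(\tau_n+nv)\le\alpha\tau_nR+Ka
 +K\Bigl(\frac{\alpha(n-v+1)}2-\beta\Bigr)r.
\]
Here $n-v+1=2n+1-K$, so the coefficient of $r$ is nonnegative by
hypothesis. We may replace $r$ by its upper bound $\mu$. Using
$a=(\alpha v+\beta)\mu$, the last two terms then sum to
$\alpha K(n+v+1)\mu/2=\alpha\tau_K\mu$. Division by $\alpha$ gives
\eqref{eq:line}.
\end{proof}

\subsection{Completion of the Exact Tradeoffs}

\begin{proof}[Proof of Theorem~\ref{thm:segments}]
Part (a) is Propositions~\ref{prop:first} and~\ref{prop:two}, part (b) is
Proposition~\ref{prop:later}, and part (c) is Lemma~\ref{lem:excess}.

For $n=K-1$, take $\alpha=N-1$ and $\beta=0$. Thus the last two segments
are optimal for every $N$. For the other two ranges, a given $\mu$ lies
on segment $n=\lceil K\mu\rceil$. We may assume $v=K-n\ge1$. Take
$\alpha=\lfloor(N-1)/v\rfloor$, so that $\beta\le v-1$.

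If $\mu\ge2/3$ and $N\ge K$, then $K\ge3v$. Hence $\alpha\ge2$ and
$2n+1-K\ge v+1$, and (b) applies. If $\mu\ge1/2$ and $N\ge K^2/2$, then
$K\ge2v$ and $N\ge2v^2$. Hence $\alpha\ge2v-1$ and $2n+1-K\ge1$, and (b)
applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Segments $K-1$ and $K$ are always optimal, which settles $K=2$.

For $K=3$, only the first segment remains. Theorem~\ref{thm:segments}(a)
covers $N=2$ and every $N\ge3$.

For $K=4$, the first segment is optimal when $N\ge13/3$, that is, when
$N\ge5$. For the second segment, $v=2$ and the condition is
$\alpha\ge2\beta$. If $N\ge5$, then $N-1=2\alpha+\beta$ with $\alpha\ge2$
and $\beta\le1$, so the condition holds.

For $K=5$, the first segment is optimal when $N\ge6$. The third has $v=2$
and requires $\alpha\ge\beta$, which can be met for every $N\ge3$. The
second has $v=3$ and requires $\beta=0$, which can be met when
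$N\equiv1\pmod3$.
\end{proof}

\section{The Many-User Bound for Linear Codes}\label{sec:linear}

Fix a linear code. Let $\Omega$ be the space of linear forms in the file
and key symbols, and identify each variable with the subspace spanned by
its coordinates. All dimensions are divided by the dimension of one
file. With $W=W_1\oplus\cdots\oplus W_N$, decoding and security become
\[
 W_{d_k}\subseteq Z_k+X_{\bd},\qquad X_{\bd}\cap W=0.
\]
We prove the following finite form of Theorem~\ref{thm:linear}.

\begin{proposition}[Linear Converse]\label{prop:linear}
Suppose that a linear code has $\dim Z_k\le M$ and $\dim X_{\bd}\le R$
for all $k$ and $\bd$. If $L\ge M$ is an integer and $K\ge N^{L^2}$, then
\begin{equation}
 M\ge1+\frac{N-1}{R+1}-\frac{3NM+R}{L}.
 \label{eq:linear}
\end{equation}
\end{proposition}

\subsection{A Common Filtration for $N$ Groups}

For a nonempty set $G$ of users and a subspace $U\subseteq\Omega$, define
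\[
 z_G(U)=\frac1{|G|}\sum_{k\in G}\dim(Z_k\cap U),\qquad
 \Phi_G(\lambda)=\max_{U}\bigl[z_G(U)-\lambda\dim U\bigr].
\]
For $\lambda\ge0$, we have $0\le\Phi_G(\lambda)\le M$. Each $z_G$ is
supermodular:
\begin{equation}
 z_G(A+B)+z_G(A\cap B)\ge z_G(A)+z_G(B).
 \label{eq:super}
\end{equation}
The maximizers form the principal partition of $z_G$ \cite{fujishige},
which is an instance of the Harder--Narasimhan filtration \cite{hn}. The
next lemma finds $N$ disjoint groups for which one such chain is nearly
optimal. Put
\[
 \lambda_i=\frac iL\quad(0\le i\le L+1),\qquad \eta=\frac ML\le1.
\]

\begin{lemma}[Common Filtration]\label{lem:filtration}
There are disjoint nonempty groups $G_1,\ldots,G_N$ and subspaces
$\Omega=U_0\supseteq U_1\supseteq\cdots\supseteq U_{L+1}=0$ such that
\begin{equation}
 M\ge\frac1L\sum_{i=1}^L\dim U_i,
 \label{eq:memory}
\end{equation}
and the nonnegative numbers
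$\epsilon_{i,f}=\Phi_{G_f}(\lambda_i)-z_{G_f}(U_i)+\lambda_i\dim U_i$
satisfy
\begin{equation}
 \frac1N\sum_{f=1}^N\sum_{i=1}^{L+1}\epsilon_{i,f}\le\eta.
 \label{eq:error}
\end{equation}
\end{lemma}

\begin{proof}
Place $N^{L^2}$ users at the leaves of a complete $N$-ary tree of depth
$L^2$, and identify each node with its set of leaves. Let
$\Psi(G)=\sum_{i=1}^L\Phi_G(\lambda_i)$, so that $0\le\Psi(G)\le LM$. The
average of $\Psi$ over one level of the tree can increase by more than
$LM/L^2=\eta$ at fewer than $L^2$ steps. Some node $G$, with children
$G_1,\ldots,G_N$, therefore satisfies
\begin{equation}
 \frac1N\sum_{f=1}^N\Psi(G_f)-\Psi(G)\le\eta.
 \label{eq:node}
\end{equation}
Let $U_i$ attain $\Phi_G(\lambda_i)$. We may take $U_0=\Omega$. Since
$\lambda_{L+1}>1$, the zero space is the only maximizer at that level,
for every group. Thus $U_{L+1}=0$ and $\epsilon_{L+1,f}=0$. Because $z_G$
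is the average of the $z_{G_f}$, the left sides of \eqref{eq:error} and
\eqref{eq:node} are equal.

To see that the spaces are nested, put $A=U_i$ and $B=U_{i+1}$. By
\eqref{eq:super},
\begin{align*}
 &\bigl[z_G(A+B)-\lambda_i\dim(A+B)\bigr]
 +\bigl[z_G(A\cap B)-\lambda_{i+1}\dim(A\cap B)\bigr]\\
 &\qquad\ge\Phi_G(\lambda_i)+\Phi_G(\lambda_{i+1})
 +\frac1L\bigl(\dim B-\dim(A\cap B)\bigr).
\end{align*}
The left side is at most $\Phi_G(\lambda_i)+\Phi_G(\lambda_{i+1})$, so
$B\subseteq A$.

Finally, optimality of $U_i$ gives
$z_G(U_i)-z_G(U_{i+1})\ge\lambda_i(\dim U_i-\dim U_{i+1})$. Summing over
$0\le i\le L$ and using $z_G(\Omega)\le M$ proves \eqref{eq:memory}.
\end{proof}

\subsection{Security and Decoding Along the Filtration}

Choose a demand in which every user of $G_f$ requests $W_f$. Let $X$ be
its broadcast, let $x=\dim X\le R$, and put $V_f=X+W_f$. For
$0\le i\le L+1$, define
\begin{align*}
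 t_{i,f}&=\dim(V_f+U_i)-\dim U_i,\\
 n_{i,f}&=\dim(V_f+U_i)-\dim(X+U_i).
\end{align*}
Thus $n_{i,f}\in[0,1]$ is the part of $W_f$ that remains unknown given
$X$ and $U_i$. Let $t_i$ and $n_i$ be the averages over $f$, and put
$y_j=t_j-t_{j-1}$ for $1\le j\le L+1$. The spaces $U_i$ decrease, so
$y_j\ge0$. We have $t_0=0$, and security gives
\begin{equation}
 t_{L+1}=\sum_{j=1}^{L+1}y_j=x+1,\qquad n_{L+1}=1.
 \label{eq:ends}
\end{equation}

\begin{lemma}[Security Constraint]\label{lem:lin-secure}
For every $i$,
\[
 \dim U_i\ge(x+1-t_i)+(N-1)(1-n_i).
\]
\end{lemma}

\begin{proof}
Security gives $\dim(X+W)=x+N$. Adding the files one at a time to $X+U_i$
gives
\[
 x+N\le\dim(X+U_i)+Nn_i=\dim U_i+t_i+(N-1)n_i.\qedhere
\]
\end{proof}

\begin{lemma}[Decoding Constraint]\label{lem:lin-decode}
Put $s_i=\sum_{j=1}^i\lambda_jy_j$. Then $n_i\le s_i+\eta$ for
$1\le i\le L+1$.
\end{lemma}

\begin{proof}
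For $k\in G_f$, decoding gives $V_f=X+(Z_k\cap V_f)$. Hence
\[
 n_{i,f}\le\dim(Z_k\cap V_f)-\dim(Z_k\cap V_f\cap U_i).
\]
Averaging over $k\in G_f$ gives
\begin{equation}
 n_{i,f}\le\sum_{j=1}^i
 \bigl[z_{G_f}(V_f\cap U_{j-1})-z_{G_f}(V_f\cap U_j)\bigr].
 \label{eq:layers}
\end{equation}
Fix $j$ and put $A=V_f\cap U_{j-1}$, so that $A\cap U_j=V_f\cap U_j$. By
\eqref{eq:super} and the definition of $\epsilon_{j,f}$, the $j$th term
of \eqref{eq:layers} is at most
\[
 z_{G_f}(A+U_j)-z_{G_f}(U_j)
 \le\lambda_j\bigl(\dim(A+U_j)-\dim U_j\bigr)+\epsilon_{j,f}.
\]
The difference of dimensions equals
$\dim A-\dim(A\cap U_j)=t_{j,f}-t_{j-1,f}$. Sum over $j$, average over
$f$, and apply \eqref{eq:error}.
\end{proof}

\subsection{Completion of the Linear Tradeoff}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Equation \eqref{eq:memory} and Lemma~\ref{lem:lin-secure} give
\begin{equation}
 M\ge\frac1L\sum_{i=1}^L(x+1-t_i)
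 +\frac{N-1}L\sum_{i=1}^L(1-n_i).
 \label{eq:twosums}
\end{equation}
By \eqref{eq:ends} and Lemma~\ref{lem:lin-decode}, $s_{L+1}\ge1-\eta$.
The first sum therefore satisfies
\begin{equation}
 \frac1L\sum_{i=1}^L(x+1-t_i)
 =\sum_{j=1}^{L+1}\frac{j-1}Ly_j
 =s_{L+1}-\frac{x+1}L
 \ge1-\eta-\frac{R+1}L.
 \label{eq:sumone}
\end{equation}

For the second sum, put $\sigma_i=\min\{s_i,1-\eta\}$, with $\sigma_0=0$,
and let $e_j=\sigma_j-\sigma_{j-1}$. Then $0\le e_j\le\lambda_jy_j$ and
$\sum_{j=1}^{L+1}e_j=1-\eta$. The Cauchy--Schwarz inequality gives
\[
 (1-\eta)^2\le
 \Bigl(\sum_j\lambda_je_j\Bigr)\Bigl(\sum_j\frac{e_j}{\lambda_j}\Bigr)
 \le(R+1)\sum_j\lambda_je_j.
\]
Lemma~\ref{lem:lin-decode} and $n_i\le1$ give $1-n_i\ge1-\eta-\sigma_i$.
Hence
\begin{equation}
 \frac1L\sum_{i=1}^L(1-n_i)
 \ge\sum_{j=1}^{L+1}\frac{j-1}Le_j
 \ge\frac{(1-\eta)^2}{R+1}-\frac1L
 \ge\frac1{R+1}-2\eta-\frac1L.
 \label{eq:sumtwo}
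\end{equation}
Substituting \eqref{eq:sumone} and \eqref{eq:sumtwo} into
\eqref{eq:twosums} gives
\[
 M\ge1+\frac{N-1}{R+1}-\frac{(2N-1)M+N+R}L.
\]
Since $M\ge1$, this implies \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The STC scheme is linear, so $\Rlin(M)\le\RS(M)$. By \eqref{eq:points},
$\RS(M)$ tends to $(1-\mu)/\mu=(N-M)/(M-1)$. In particular, $\Rlin(M)$ is
bounded as $K\to\infty$. Let $\bar R$ be any of its limit points. For
each fixed integer $L>M$, inequality \eqref{eq:linear} holds with
$R=\bar R$. Letting $L\to\infty$ gives $(M-1)(\bar R+1)\ge N-1$, and so
$\bar R\ge(N-M)/(M-1)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The STC scheme gives the exact tradeoff of secure delivery for two and
three users with any library, and for four users with at least five
files. The converse rests on the constant demand, whose broadcast exposes
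one file of every cache and leaves $M-1$ files of memory to describe the
other $N-1$ files. The same scheme is optimal on the stated segments for
any number of users, and it is optimal among linear codes in the
many-user limit.

We have not determined the tradeoff for all parameters. For four users,
what remains is the second segment when $N=2$, the first when $N=3$, and
both when $N=4$. For five users and $N\ge6$, only the second segment
remains, and only when $N\not\equiv1\pmod3$. The proof of
Theorem~\ref{thm:linear} intersects subspaces, and we do not know whether
its conclusion extends to nonlinear codes.

\appendices
\section{The Achievable Scheme}

For completeness, we recall the construction of \cite{stc}. Fix
$t\in\{0,\ldots,K\}$. Split each file into $\binom Kt$ equal parts
$W_{i,T}$, indexed by the $t$-subsets $T$ of $[K]$. For each
$(t+1)$-subset $Q$, draw an independent uniform key $S_Q$ of the size of
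one part. User $k$ stores every $W_{i,T}$ with $k\in T$ and every $S_Q$
with $k\in Q$. Its memory is
\[
 \frac{Nt}K+\frac{\binom{K-1}t}{\binom Kt}=1+\frac{t(N-1)}K.
\]
For demand $\bd$, the server sends
\[
 S_Q\oplus\bigoplus_{k\in Q}W_{d_k,Q\setminus\{k\}}
\]
for every $Q$. The rate is $\binom K{t+1}/\binom Kt=(K-t)/(t+1)$. A user
$k\in Q$ knows all terms of this sum except
$W_{d_k,Q\setminus\{k\}}$, so it recovers every part of its file that it
has not stored. Each transmitted symbol has its own uniform key, so the
broadcast is independent of the library. Applying two such codes to
complementary portions of the files attains the segment between their
points.

\begin{thebibliography}{99}

\bibitem{stc}
A.~Sengupta, R.~Tandon, and T.~C. Clancy, ``Fundamental limits of caching
with secure delivery,'' \emph{IEEE Trans. Inf. Forensics Security},
vol.~10, no.~2, pp.~355--370, 2015. arXiv:1312.3961.

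\bibitem{man}
M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,''
\emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, pp.~2856--2867, 2014.

\bibitem{yma-uncoded}
Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``The exact rate-memory
tradeoff for caching with uncoded prefetching,'' \emph{IEEE Trans. Inf.
Theory}, vol.~64, no.~2, pp.~1281--1296, 2018.

\bibitem{chen}
Z.~Chen, P.~Fan, and K.~B. Letaief, ``Fundamental limits of caching:
Improved bounds for users with small buffers,'' \emph{IET Commun.},
vol.~10, no.~17, pp.~2315--2318, 2016.

\bibitem{gv}
J.~G\'omez-Vilardeb\'o, ``Fundamental limits of caching: Improved
rate-memory tradeoff with coded prefetching,'' \emph{IEEE Trans.
Commun.}, vol.~66, no.~10, pp.~4488--4497, 2018.

\bibitem{tian}
C.~Tian, ``Symmetry, outer bounds, and code constructions: A
computer-aided investigation on the fundamental limits of caching,''
\emph{Entropy}, vol.~20, no.~8, art.~603, 2018.

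\bibitem{tuninetti}
D.~Tuninetti, ``Hotplug coded caching: Embedding the YMA and interference
elimination schemes via Reed--Muller codes,'' arXiv:2611.05772, 2026.

\bibitem{yma}
Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the
rate-memory tradeoff in cache networks within a factor of 2,''
\emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, pp.~647--663, 2019.
arXiv:1702.04563.

\bibitem{yt}
Q.~Yan and D.~Tuninetti, ``Key superposition simultaneously achieves
security and privacy in cache-aided linear function retrieval,''
\emph{IEEE Trans. Inf. Forensics Security}, vol.~16, 2021.
arXiv:2009.06000.

\bibitem{bahrami}
M.~Bahrami, M.~A. Attia, R.~Tandon, and B.~Vasi\'c, ``Towards the exact
rate-memory trade-off for uncoded caching with secure delivery,'' in
\emph{Proc. 55th Annu. Allerton Conf. Commun., Control, Comput.}, 2017.

\bibitem{ravindrakumar}
V.~Ravindrakumar, P.~Panda, N.~Karamchandani, and V.~M. Prabhakaran,
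``Private coded caching,'' \emph{IEEE Trans. Inf. Forensics Security},
vol.~13, no.~3, pp.~685--694, 2018.

\bibitem{fang-end}
H.~Fang, N.~Liu, and W.~Kang, ``Characterizing the optimal memory-rate
tradeoff in secure coded caching for small buffer or small rate,''
arXiv:2504.19601, 2025.

\bibitem{fang-three}
H.~Fang, N.~Liu, and W.~Kang, ``The exact memory--rate tradeoff for
three-user secure coded caching,'' arXiv:2611.06311, 2026.

\bibitem{fujishige}
S.~Fujishige, ``Theory of principal partitions revisited,'' in
\emph{Research Trends in Combinatorial Optimization}. Berlin: Springer,
2009, pp.~127--162.

\bibitem{hn}
G.~Harder and M.~S. Narasimhan, ``On the cohomology groups of moduli
spaces of vector bundles on curves,'' \emph{Math. Ann.}, vol.~212,
pp.~215--248, 1975.

\end{thebibliography}
\end{document}
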